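\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sat}{{\rm sat}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\chr}{char}

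\begin{document}

\title{Cores of ideals without depth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Corso, C. Polini and B. Ulrich conjectured that
$\core(I)=J^{r+1}:I^r$ for ideals in Cohen--Macaulay rings that
satisfy $G_\ell$ and have good residual intersections. We determine
the core, in residue characteristic zero, in situations where these
assumptions fail. In every unmixed local ring, and with no residual
assumption, the formula holds for $I=\fa^n\fb$, where $\fa$ is primary
to the maximal ideal, $\fb$ is generated by d-sequences on the
punctured spectrum, and $n$ is large. Without $G_\ell$ the formula is
false. For one-dimensional ideals in Gorenstein rings we give a
replacement, which is always contained in the core and equals it under
a positivity condition. As an application we compute the cores of the
high truncations of the ideal of any locally complete intersection or
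zero-dimensional projective scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of dimension $d$ with
infinite residue field and let $I$ be an $R$-ideal. An ideal
$J\subset I$ is a {\it reduction} of $I$ if $I^{r+1}=JI^r$ for some
$r$, and the smallest such $r$ is denoted $r_J(I)$. The {\it core} of
$I$, introduced by D. Rees and J. Sally \cite{RS}, consists of the
elements common to all reductions of $I$. A theorem of
Brian\c{c}on--Skoda type exhibits some of these elements. The problem
is to find all of them.

C. Huneke and I. Swanson \cite{HS} solved this problem for integrally
closed $\m$-primary ideals in two-dimensional regular local rings,
where the core is J. Lipman's adjoint $\adj(I^2)$. A. Corso, C. Polini
and B. Ulrich \cite{CPU2} brought in residual intersections, computed
the core of balanced ideals, and conjectured that
\begin{equation}\label{colon}
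\core(I)=J^{r+1}:I^r
\end{equation}
for every minimal reduction $J$, with $r=r_J(I)$. Writing $\ell$ for
the analytic spread of $I$, their conjecture \cite[5.1]{CPU2} has
three assumptions:
\begin{itemize}
\item $R$ is Cohen--Macaulay;
\item the geometric $i$-residual intersections of $I$ satisfy $S_2$
for $i\le\ell-1$;
\item $I$ satisfies $G_\ell$, that is, $\mu(I_\p)\le\dim R_\p$
whenever $\p\supset I$ and $\dim R_\p<\ell$.
\end{itemize}
In residue characteristic zero, \eqref{colon} was proved by Huneke and
N.V. Trung \cite{HT} for equimultiple ideals in Cohen--Macaulay rings,
and by Polini and Ulrich \cite{PU} for ideals in Gorenstein rings that
satisfy $G_\ell$ and depth inequalities on their powers. E. Hyry and
K. Smith \cite{HyS} tied the core of an equimultiple ideal to the
canonical sheaf of its blowup. For related work see
\cite{PUV,FPU,FMPU}. Some restriction is certainly needed, as
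\cite[4.11]{CPU1} shows.

Our goal is to find the core when the three assumptions fail. The
price we pay is positivity: our main examples are products
$I=\fa^n\fb$ with $\fa$ an $\m$-primary ideal and $n$ large. It turns
out that the first two assumptions can then be discarded, whereas the
failure of the third one changes the formula.

In Section~2 we prove \eqref{colon} for $I=\fa^n\fb$ and $n\gg0$ in an
{\it arbitrary} unmixed local ring of dimension at least two and
residue characteristic zero (Theorem~\ref{main1}). The ideal $\fa$ is
arbitrary, and $\fb$ is any ideal of positive height that is generated
by a d-sequence locally on the punctured spectrum. Nothing is assumed
about the depths of $R$, of the powers of $I$, or of its residual
intersections. The case $\fb=R$ gives the cores of the high powers of
every $\m$-primary ideal.

In Section~3 we drop $G_\ell$. Let $R$ be Gorenstein, let $X$ be the
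blowup of $I$, let $\omega_d(I)$ be the ideal of elements of $R$ that
are sections of $I^d\omega_X$, and write $I^{\sat}=I:\m^\infty$. We
show that
\[
\omega_d(I):I^{\sat}\subset\core(I)
\]
for {\it every} ideal with $\dim R/I=1$ and positive height, in any
characteristic. In residue characteristic zero equality holds under an
explicit condition (Theorem~\ref{main2}). Each one-dimensional ideal
acquires this condition after multiplication by high powers of a
suitable $\m$-primary ideal.

In Section~4 we see that the two theorems lead to a common formula.
For the ideals of height $g$ in Corollary~\ref{common} it reads
\[
\core(I)=\omega_d(I):(I^{d-g})^{\sat}.
\]
Thus the equality $\core(I)=\adj(I^d)$, familiar for $\m$-primary
ideals whose blowup has rational singularities, has to be corrected by
a symbolic power. For instance, let $\fb$ be the ideal of a smooth
variety of dimension $e$ properly contained in $\PP^{d-1}$, and let
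$\alpha$ be the initial degree of $\fb^{(e+1)}$. Then for $\delta\gg0$,
\[
\core(\fb\cap\m^\delta)=\fb\cap\m^{d(\delta-1)+1-\alpha}.
\]
Section~5 contains examples that mark the limits of \eqref{colon}. We
do not treat the two product expressions for the core that are also
part of \cite[5.1]{CPU2}.

Several of our tools are borrowed. Generic reductions come from
\cite{RS} and \cite{CPU1}. Exact complexes on the blowup were used to
prove ideal containments by Lipman and B. Teissier \cite{LT}, by
Lipman \cite{L2}, and recently in \cite{MMRS}. The description of
$\omega_X$ by conductors goes back to Lipman and A. Sathaye \cite{LS}.
The last step in the proof of Theorem~\ref{main2}(1) is a form of the
duality for one-dimensional almost complete intersections \cite{SW},
and is close to Huneke's cancellation theorem \cite{Hu}.

\section{Ideals in unmixed rings}

For a finite set of variables $t$ we write $R(t)=R[t]_{\m R[t]}$, and
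$N(t)=N\otimes_RR(t)$ if $N$ is an $R$-module. We start with two
lemmas that apply to any proper ideal $I$ in any Noetherian local ring
$(R,\m,k)$ with $\chr k=0$.

\begin{Lemma}\label{generic}
Assume $\chr k=0$ and let $a_1,\ldots,a_m\in IR[t]$. These elements
generate a reduction of $IR(t)$ if and only if they generate a
reduction of $I$ after some substitution of elements of $R$ for the
variables. In this case $\core(I)\subset(a_1,\ldots,a_m)R(t)$.
\end{Lemma}
\begin{proof}
Write $F_r=I^r/\m I^r$. Elements of $I$ generate a reduction precisely
when the map $F_r^{\oplus m}\to F_{r+1}$ that they define is onto for
some $r$. For our elements the matrix of this map has entries in
$k[t]$. This gives the equivalence. It also shows that, if the
equivalent conditions hold, the substitution $t\mapsto\lambda$ yields
a reduction whenever the residue of $\lambda$ lies in a certain dense
open set $\Lambda$.

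Let $f\in\core(I)$ and $n\ge1$. The ring $R/\m^n$ has a coefficient
field $k$. In $(R/\m^n)[t]$ the equation $f=\sum u_ia_i$ is a finite
linear system with coefficients in $k[t]$. It has a solution at every
point of $\Lambda$. Comparing ranks, we see that it has a solution
over $k(t)$. Hence $f\in(a_1,\ldots,a_m)R(t)+\m^nR(t)$ for every $n$,
and Krull's intersection theorem finishes the proof.
\end{proof}

\begin{Lemma}\label{euler}
Assume $\chr k=0$. Let $I=(x_1,\ldots,x_\nu)$, set
$a_i=\sum_jt_{ij}x_j$ for $1\le i\le m$, and let
$\cA=(a_1,\ldots,a_m)R(t)$. Then $(\cA\cap R)I^r\subset\cA^{r+1}$ for
every $r\ge0$.
\end{Lemma}
\begin{proof}
The $R$-derivation $D_j=\sum_ia_i\,\partial/\partial t_{ij}$ maps
$R(t)$ into $\cA$ and satisfies $D_j(a_i)=x_ja_i$. Therefore
$D_j(y)\equiv sx_jy$ modulo $\cA^{s+1}$ for all $y\in\cA^s$. If $y$
also belongs to $R$ then $D_j(y)=0$. Thus
$(\cA^s\cap R)I\subset\cA^{s+1}\cap R$ for $s\ge1$, and we conclude by
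induction.
\end{proof}

The next lemma translates the colon ideal in \eqref{colon} into
cohomology. It holds in any characteristic.

\begin{Lemma}\label{cech}
Let $J=(a_1,\ldots,a_d)$, $d\ge2$, be a reduction of an ideal $I$ in a
Noetherian local ring $R$, and let $X$ be the blowup of $I$. Let
$f\in J^{r+1}:I^r$ for some $r\ge r_J(I)$. Then $f$ is a section of
$\cO_X(1)=I\cO_X$, and multiplication by $f$ is the zero map
\[
H^{d-1}(X,\cO_X(-d))\longrightarrow H^{d-1}(X,\cO_X(1-d)).
\]
\end{Lemma}
\begin{proof}
The first claim follows from $fI^r\subset I^{r+1}$. Compute cohomology
with the affine cover defined by $a_1,\ldots,a_d$. Each class in the
source is represented by a fraction $u/(a_1\cdots a_d)^m$ with
$u\in I^{d(m-1)}$ and $d(m-1)\ge r$. Now $fu\in J^{d(m-1)+1}$, and
every monomial of degree $d(m-1)+1$ in $a_1,\ldots,a_d$ is divisible
by some $a_i^m$. So $fu/(a_1\cdots a_d)^m$ is a coboundary.
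\end{proof}

We now fix the setting for the rest of this section. The ring $R$ has
dimension $d\ge2$ and is {\it unmixed}, which means that every
associated prime of its completion has dimension $d$. The ideal $\fa$
is $\m$-primary. The ideal $\fb$ has positive height, with $\fb=R$
allowed, and $\fb_\p$ is generated by a d-sequence for every prime
$\p\ne\m$ containing $\fb$. The Rees algebra of an ideal generated by a
d-sequence has Castelnuovo--Mumford regularity zero \cite[5.2]{T}.
Hence the Rees algebra $\cR$ of $\fb$ satisfies
\begin{equation}\label{reg}
\bigl([H^i_{\cR_+}(\cR)]_j\bigr)_\p=0
\qquad\text{for } i+j>0 \text{ and } \p\ne\m .
\end{equation}
We use the d-sequences only through \eqref{reg}, a condition that
passes to the completion. Up to Theorem~\ref{main1} we assume that $R$
is complete and that \eqref{reg} holds.

Let $X$ be the blowup of $\fa\fb$ and consider the invertible ideal
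sheaves $L=\fa\cO_X$ and $M=\fb\cO_X$. We write tensor products with
invertible sheaves as products. For every $n\ge1$, the scheme $X$ is
also the blowup of $I=\fa^n\fb$, with $\cO_X(1)=L^nM$. The closed
fiber $X_0$ is the support of the Cartier divisor defined by $L$. So
it has dimension $d-1$, the analytic spread of $I$ is $d$, and $H^d$
vanishes on coherent sheaves on $X$. Set $X^\circ=X\setminus X_0$. On
$X^\circ$ one has $\cO_X(1)=M$, and for any coherent sheaf $F$,
\begin{equation}\label{limit}
H^q(X^\circ,F)=\varinjlim_j H^q(X,FL^{-j}).
\end{equation}
All constants introduced below depend on $\fa$ and $\fb$ only.

\begin{Lemma}\label{vanish}
There are positive integers $e$ and $j_0$ so that for all $j\ge j_0$:
\begin{itemize}
\item[$(${\it a}$)$] the natural map
$H^q(X,M^{-q}L^{j+e})\to H^q(X,M^{-q}L^j)$ is zero for every $q\ge1$;
\item[$(${\it b}$)$] $H^0(X,L^j)\subset R$.
\end{itemize}
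\end{Lemma}
\begin{proof}
Let $\rho\colon X\to X'$ be the map to the blowup of $\fa$, and let
$L'=\fa\cO_{X'}$, which is ample. By \eqref{reg} the coherent sheaves
$R^q\rho_*M^{-q}$, $q\ge1$, and $\rho_*\cO_X/\cO_{X'}$ vanish over the
punctured spectrum. Hence they are annihilated by some power $\fa^e$.
For large $j$, the Leray spectral sequence and Serre vanishing give
$H^q(X,M^{-q}L^j)=H^0(X',(R^q\rho_*M^{-q})L'^j)$. This proves
({\it a}). Likewise
$H^0(X,L^j)\subset H^0(X',L'^{j-e})=\fa^{j-e}$ for large $j$.
\end{proof}

Let $\omega_X$ be the canonical sheaf of $X$, that is, the cohomology
in degree $-d$ of the dualizing complex induced by the normalized
dualizing complex of $R$. Let $E$ be the injective hull of $k$.
Grothendieck duality and local duality provide a map
${\rm tr}\colon H^d_{X_0}(X,\omega_X)\to E$ that induces an isomorphism
\begin{equation}\label{duality}
\Hom_X(F,\omega_X)\simeq\Hom_R(H^d_{X_0}(X,F),E)
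\end{equation}
for every coherent sheaf $F$ (see \cite{Ha} and \cite[p.~188]{L1}). Set
\[
W=H^0(X^\circ,M^{d-1}\omega_X).
\]
Our candidate for the core of $I=\fa^n\fb$ is the set $C(I)$ of all
$f\in H^0(X^\circ,M)$ for which the composition
\[
H^{d-1}(X,\cO_X(-d))\longrightarrow H^{d-1}(X^\circ,M^{-d})
\stackrel{f}{\longrightarrow}H^{d-1}(X^\circ,M^{1-d})
\]
is zero. The elements of $I$ vanish to order $n$ along the divisor
defined by $L$. The key point is that those of $C(I)$ vanish to order
$dn$, up to a constant.

\begin{Lemma}\label{deep}
With the above notation:
\begin{itemize}
\item[$(${\it a}$)$]
$C(I)=\{f\in H^0(X^\circ,M)\mid fW\subset H^0(X,I^d\omega_X)\}$;
\item[$(${\it b}$)$] there is a constant $c\ge0$ so that
$C(I)\subset H^0(X,ML^{dn-c})$ for every $n$.
\end{itemize}
\end{Lemma}
\begin{proof}
For an invertible sheaf $F$ and $h\in H^0(X^\circ,F^{-1}\omega_X)$,
let $\lambda_h$ be the composition
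\[
H^{d-1}(X^\circ,F)\stackrel{h}{\longrightarrow}
H^{d-1}(X^\circ,\omega_X)\stackrel{\partial}{\longrightarrow}
H^d_{X_0}(X,\omega_X)\stackrel{\rm tr}{\longrightarrow}E .
\]
For each $j$ we have an exact sequence
\begin{equation}\label{les}
H^{d-1}(X,FL^j)\longrightarrow H^{d-1}(X^\circ,F)
\stackrel{\partial}{\longrightarrow}H^d_{X_0}(X,FL^j)\longrightarrow0 .
\end{equation}
Since $h$ extends to a map $FL^j\to\omega_X$ for large $j$,
\eqref{duality} and \eqref{les} show that $\lambda_h$ determines $h$.
They also show that the functionals vanishing on the image of
$H^{d-1}(X,F)$ are exactly the $\lambda_{h'}$ with
$h'\in\Hom_X(F,\omega_X)$. Thus $h$ extends to $X$ if and only if
$\lambda_h$ vanishes on the image of $H^{d-1}(X,F)$.

Next suppose that $\xi\in H^{d-1}(X^\circ,M^{1-d})$ is killed by
$\lambda_w$ for all $w\in W$. By \eqref{duality} and \eqref{les},
$\xi$ comes from $H^{d-1}(X,M^{1-d}L^j)$ for every $j$. So $\xi=0$ by
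Lemma~\ref{vanish}({\it a}). As $\lambda_w(f\eta)=\lambda_{fw}(\eta)$,
it follows that $f\in C(I)$ if and only if $\lambda_{fw}$ vanishes on
the image of $H^{d-1}(X,\cO_X(-d))$ for all $w\in W$. By the previous
paragraph this proves ({\it a}).

To prove ({\it b}), set $G=M^{d-1}\omega_X$ and let $w_1,\ldots,w_m$
generate $H^0(X,G)$. Over the total ring of quotients of $R$, this
module agrees with the canonical module of $R$, which is faithful
because $R$ is unmixed. Since $\cO_X$ is torsionfree over $R$, the
map $(w_1,\ldots,w_m)\colon\cO_X\to G^{\oplus m}$ is injective. The
Artin--Rees lemma, applied on a finite affine cover, gives $c$ so that
the preimage of $L^jG^{\oplus m}$ lies in $L^{j-c}$ for all $j\ge c$.
Let $f\in C(I)$ and choose $s\ge c$ with $fM^{-1}L^s\subset\cO_X$. By
({\it a}) this ideal sheaf maps into $L^{dn+s}G^{\oplus m}$. Hence it
is contained in $L^{dn+s-c}$, as required.
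\end{proof}

The obstructions to membership in $J^{r+1}$ lie in a sequence of
cohomology groups on $X$. The top one is accounted for by the
definition of $C(I)$. In the absence of depth conditions the other
groups need not vanish. However, Lemma~\ref{deep} leaves enough room
to kill the obstructions one at a time.

\begin{Proposition}\label{lower}
There is a constant $n_0$ with the following property. If $n\ge n_0$
and $J=(a_1,\ldots,a_d)$ is any reduction of $I=\fa^n\fb$, then
$C(I)I^r\subset J^{r+1}$ for every $r\ge0$.
\end{Proposition}
\begin{proof}
The module $H^{d-1}(X,M^{1-d}L^{-c})$ is finitely generated. By
\eqref{limit} there is $c'\ge c$ so that the kernel of its map to
$H^{d-1}(X^\circ,M^{1-d})$ already maps to zero in
$H^{d-1}(X,M^{1-d}L^{-c'})$. We take $n_0=j_0+c'+(d-2)e$.

The ideal $(T_1,\ldots,T_d)^{r+1}$ of $\mathbb Z[T_1,\ldots,T_d]$ has a
linear free resolution, given by an Eagon--Northcott complex. It
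yields a bounded exact complex of vector bundles on
$\PP^{d-1}_{\mathbb Z}$. Pull this complex back along the morphism
defined by $a_1,\ldots,a_d$ and twist by $\cO_X(r)$. We obtain an
exact complex
\[
K\colon\quad0\to K_d\to\cdots\to K_1\to K_0\to0,
\]
where $K_0=\cO_X(r)$ and $K_i=\cO_X(-i)^{\oplus\beta_i}$ for $i\ge1$.
The entries of $K_1\to K_0$ are the monomials of degree $r+1$ in
$a_1,\ldots,a_d$. For an integer $N$, which we call the level, set
$K^N=K\otimes ML^N$. Thus
\[
K_i^N=(M^{1-i}L^{N-in})^{\oplus\beta_i}\qquad\text{for } i\ge1,
\]
and $K^N\subset K^{N'}$ if $N\ge N'$. Let $Z_i^N$ be the cycles of
$K^N$, so that $Z_0^N=K_0^N$ and $Z_{d-1}^N\simeq K_d^N$. The
sequences $0\to Z_i^N\to K_i^N\to Z_{i-1}^N\to0$ give iterated
connecting maps $\delta_i\colon H^0(X,K_0^N)\to H^i(X,Z_i^N)$, which
commute with lowering the level.

Let $f\in C(I)$ and $u\in I^r$. By Lemma~\ref{deep}({\it b}),
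multiplication by $f$ is a map of complexes $K\to K^{dn-c}$.
Therefore, at level $dn-c$, each component of $\delta_{d-1}(fu)$ is an
element of $H^{d-1}(X,M^{1-d}L^{-c})$ of the form $f\eta$ with
$\eta\in H^{d-1}(X,\cO_X(-d))$. Such an element vanishes on $X^\circ$
by the definition of $C(I)$. So $\delta_{d-1}(fu)=0$ at level $dn-c'$.

Set $N_i=dn-c'-(d-1-i)e$. We claim that $\delta_i(fu)=0$ at level
$N_i$ for $1\le i\le d-1$. We have just seen this for $i=d-1$. Suppose
it holds for some $i\ge2$. Then at level $N_i$ the class
$\delta_{i-1}(fu)$ comes from
\[
H^{i-1}(X,K_i^{N_i})=H^{i-1}(X,M^{1-i}L^{N_i-in})^{\oplus\beta_i}.
\]
Since $N_{i-1}-in\ge n-c'-(d-2)e\ge j_0$, this group maps to zero at
level $N_{i-1}$ by Lemma~\ref{vanish}({\it a}). The claim follows.

The case $i=1$ says that $fu$ is a linear combination of the monomials
of degree $r+1$ in $a_1,\ldots,a_d$ with coefficients in
$H^0(X,L^{N_1-n})$. As $N_1-n\ge j_0$, these coefficients belong to
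$R$ by Lemma~\ref{vanish}({\it b}).
\end{proof}

\begin{Theorem}\label{main1}
Let $(R,\m,k)$ be an unmixed Noetherian local ring of dimension
$d\ge2$ with infinite residue field. Let $\fa$ be an $\m$-primary
ideal. Let $\fb$ be an ideal of positive height, possibly $R$, such
that $\fb_\p$ is generated by a d-sequence for every prime $\p\ne\m$
containing $\fb$. Then there is an integer $n_0$ so that the following
hold for $I=\fa^n\fb$ whenever $n\ge n_0$.
\begin{itemize}
\item[$(1)$] The ideal $J^{r+1}:I^r$ is the same for all minimal
reductions $J$ of $I$ and all $r\ge r_J(I)$. It is contained in
$\core(I)$.
\item[$(2)$] If $R$ has a dualizing complex, this ideal equals
\[
\{f\in\fb^{\sat}\mid fW\subset H^0(X,I^d\omega_X)\}.
\]
\item[$(3)$] If $\chr k=0$, then $\core(I)=J^{r+1}:I^r$.
\end{itemize}
\end{Theorem}
\begin{proof}
Apply the preceding results to $\widehat R$ and set
$C=C(I\widehat R)$. Every minimal reduction $J$ of $I$ is generated by
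$d$ elements. Proposition~\ref{lower} with $r=0$ gives
$C\subset J\widehat R$. The same proposition and Lemma~\ref{cech} give
$C=(J^{r+1}:I^r)\widehat R$ for $r\ge r_J(I)$. Contracting to $R$ we
obtain (1). Part (2) follows from Lemma~\ref{deep}({\it a}), since
$\omega_X$ and the cohomology groups involved are compatible with the
flat extension $R\to\widehat R$.

To prove (3), let $f\in\core(I)$ and let $\cA$ be as in
Lemma~\ref{euler} with $m=d$. By Lemma~\ref{generic}, $\cA$ is a
reduction of $IR(t)$ and contains $f$. Hence $fI^r\subset\cA^{r+1}$
for all $r$ by Lemma~\ref{euler}. So the conclusion of
Lemma~\ref{cech} holds for $f$ over $R(t)$. By faithfully flat base
change it holds over $R$, and then over $\widehat R$. Thus
$f\in C\cap R=J^{r+1}:I^r$.
\end{proof}

\section{One-dimensional ideals}

In this section $(R,\m,k)$ is a local Gorenstein ring of dimension
$d\ge1$, $I$ is a proper ideal of positive height, and $X$ is the
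blowup of $I$. Over $\Spec R\setminus V(I)$ we identify $\omega_X$
with $\cO_X$, and we set
\[
\omega_j(I)=\{h\in R\mid h\in H^0(X,I^j\omega_X)\}.
\]
This ideal commutes with localization and with the extension
$R\to R(t)$. Since $\omega_X$ satisfies $S_2$, membership in
$\omega_j(I)$ can be tested at the points of codimension one of $X$
lying over $V(I)$. We call such a point {\it vertical} if it lies over
$\m$.

Suppose that $\dim R/I\le1$, and let $a_1,\ldots,a_d$ generate a
reduction of $I$. Take variables $t=t_2,\ldots,t_d$ and set
\begin{equation}\label{AB}
a=a_1,\quad b_i=t_ia-a_i,\quad A=R(t)/(b_2,\ldots,b_d),\quad
B=A[I/a]\subset A_a .
\end{equation}
A prime of $R(t)$ that contains $b_2,\ldots,b_d$ either contains $I$
or does not contain $a$. In both cases its height is at least $d-1$.
So $b_2,\ldots,b_d$ is a regular sequence and $A$ is a one-dimensional
local Gorenstein ring. Its total ring of quotients is a product
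$Q=A_a\times Q'$, where $Q'$ is the product of the localizations of
$A$ at the minimal primes containing $a$. We write
\[
N=A\cap(A_a\times0)
\]
and regard $N$ also as a submodule of $A_a$. Notice that $\Spec B$ is
the zero scheme of the sections $b_2,\ldots,b_d$ of $\cO(1)$ on
$X\times_R\Spec R(t)$.

\begin{Lemma}\label{conductor}
The ring $B$ is finite over $A$, and its localizations at maximal
ideals are the local rings of $X$ at the vertical points. An element
$h\in R$ is a section of $I^d\omega_X$ at all vertical points if and
only if $hB\subset aN$ in $A_a$.
\end{Lemma}
\begin{proof}
The elements $a_1,\ldots,a_d$ define a finite morphism
$X\to\PP^{d-1}_R$. Over the chart $\Spec R[t]$ it is given by
$R[t]\to R[I/a]$, $t_i\mapsto a_i/a$. By the dimension formula, the
vertical points are the points lying over the generic point of
$\PP^{d-1}_k$. As $B=R[I/a]\otimes_{R[t]}R(t)$, the first assertion
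follows.

Duality for this finite morphism shows that the localization of
$\omega_X$ to $B$ is
\[
\Ext^{d-1}_{R(t)}(B,R(t))\simeq\Hom_A(B,A)=N:_{A_a}B .
\]
The isomorphism is the one given by the Koszul complex on
$b_2,\ldots,b_d$. The equality holds because any map $B\to A$ vanishes
at the minimal primes containing $a$. After inverting $a$, our
identification of $\omega_X$ with $\cO_X$ is given instead by the
Koszul complex on the elements $t_i-a_i/a=b_i/a$. The two differ by
the determinant $a^{d-1}$. So under our identification $\omega_X$
localizes to $a^{1-d}(N:B)$, and $I^d\omega_X$ localizes to $a(N:B)$.
\end{proof}

\begin{Lemma}\label{derive}
Assume $\chr k=0$. Let $v_0\in\m B$, and let $v_1,\ldots,v_\nu\in B$
generate the unit ideal and define a closed immersion
$\Spec B\to\PP^{\nu-1}_A$. Take variables $s=s_1,\ldots,s_\nu$ and set
$v=v_0+\sum s_jv_j$. Then $v$ is a unit of $B(s)$. If $y\in A_a$ and
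$y/v\in N(s)$, then $yB\subset N$.
\end{Lemma}
\begin{proof}
The maximal ideals of $B(s)$ are extended from $B$ and contain $v_0$.
Hence $v$ and $v'=\sum s_jv_j$ are units. The closed immersion maps
$\Spec B(s)$ into the affine complement of the hyperplane
$\sum s_jT_j=0$. Therefore the fractions $v_j/v'$ generate $B(s)$ as
an $A(s)$-algebra. By Nakayama's lemma so do the fractions $v_j/v$.

The derivations $\partial/\partial s_j$ of $A_a(s)$ preserve $N(s)$.
Applying them repeatedly to $y/v$ and dividing by nonzero integers, we
see that $N(s)$ contains the product of $y/v$ with every monomial in
the $v_j/v$. Thus $yB(s)\subset N(s)$. By faithful flatness,
$yB\subset N$.
\end{proof}

For $\m$-primary ideals the two lemmas recover the description of the
core that is known from \cite{HyS,HT,PU}. We need the following
slightly more precise version.

\begin{Proposition}\label{primary}
Assume that $I$ is $\m$-primary, say $I=(y_1,\ldots,y_\mu)$, and let
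$a_1,\ldots,a_d$ generate a reduction of $I$.
\begin{itemize}
\item[$(${\it a}$)$] One has $\omega_d(I)\subset(a_1,\ldots,a_d)$.
\item[$(${\it b}$)$] If $\chr k=0$, then
$R\cap(\sum s_jy_j,b_2,\ldots,b_d)R(t,s)\subset\omega_d(I)$.
In particular $\core(I)=\omega_d(I)$.
\end{itemize}
\end{Proposition}
\begin{proof}
Here $N=A$, so by Lemma~\ref{conductor}, $h\in\omega_d(I)$ if and only
if $hB\subset aA$. This implies $h\in aA$, hence
$h\in(a_1,\ldots,a_d)R(t)\cap R=(a_1,\ldots,a_d)$. The inclusion in
({\it b}) is Lemma~\ref{derive} with $v_0=0$, $v_j=y_j/a$ and $y=h/a$.
The last assertion follows from Lemma~\ref{generic} and ({\it a}).
\end{proof}

Now assume $\dim R/I=1$. Let $H\subset X$ be the closure of the
preimage of $V(I)\setminus\{\m\}$. We say that $I$ is {\it amply
generated} if there is an ideal $I'=(x_1,\ldots,x_\nu)\subset I$ such
that
\begin{itemize}
\item $I'_\p\subset\core(I_\p)$ for every $\p\in\Min(I)$;
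\item $x_1,\ldots,x_\nu$ generate $I\cO_X$ on $X\setminus H$ and
define an immersion $X\setminus H\to\PP^{\nu-1}_R$.
\end{itemize}
Proposition~\ref{ample} below shows that this condition places no
restriction on the localizations $I_\p$.

\begin{Theorem}\label{main2}
Let $(R,\m,k)$ be a local Gorenstein ring of dimension $d\ge2$ with
infinite residue field, and let $I$ be any ideal with $\dim R/I=1$.
\begin{itemize}
\item[$(1)$] One has $\omega_d(I):I^{\sat}\subset\core(I)$.
\item[$(2)$] If $\chr k=0$ and $I$ is amply generated, then
\[
\core(I)=\omega_d(I):I^{\sat}.
\]
\end{itemize}
\end{Theorem}
\begin{proof}
We first prove (1). Let $f\in\omega_d(I):I^{\sat}$. Every reduction of
$I$ contains one of the form $J=(a_1,\ldots,a_d)$, and we use the
notation \eqref{AB} for it. It suffices to show that $f\in aA$, for
then $f\in JR(t)\cap R=J$.

The minimal primes of $A$ containing $a$ are the ideals $\p A$ with
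$\p\in\Min(I)$. Fix such a $\p$. Since $fI_\p\subset\omega_d(I_\p)$
and $I\cO_X$ is invertible, we have $f\in\omega_{d-1}(I_\p)$. No point
of $\Spec B$ lies over $\p A$, so $b_2,\ldots,b_d$ generate a
reduction of $IR_\p(t)$. Proposition~\ref{primary}({\it a}), applied
to the $(d-1)$-dimensional ring $R_\p(t)$, shows that $f$ vanishes in
$A_{\p A}$. Thus $f\in N$. Moreover Lemma~\ref{conductor} gives
$fI^{\sat}A\subset aN$.

Suppose $f\notin aA$. As $Q/A$ is the injective hull of the residue
field of $A$, some homomorphism $A/aA\to Q/A$ does not kill $f$. In
other words there is $y\in Q$ with $ay\in A$ and $fy\notin A$. The
element $g=ay$ belongs to $aA_{\p A}$ for every $\p\in\Min(I)$, and
therefore $g\in I^{\sat}A$. But then, in $Q=A_a\times Q'$,
\[
fy=(fg/a,\,0)\in N\subset A,
\]
a contradiction. This proves (1).

\medskip

We now prove (2). Let $f\in\core(I)$ and $g\in I^{\sat}$, and let
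$I'=(x_1,\ldots,x_\nu)$ be as in the definition above. We must show
that $fg$ is a section of $I^d\omega_X$ at all points of codimension
one over $V(I)$. To do so we test $f$ against two families of
reductions. Both are special, in that one generator is taken from
$I'$, or from a translate of $I'$.

We begin with the points over a prime $\p\in\Min(I)$. The closed fiber
of $X$ has dimension at most $d-1$, and that of $H$ has dimension at
most $d-2$. So general elements $a_2,\ldots,a_d$ of $I$, viewed as
sections of $I\cO_X$, have no common zero on $H$ and only finitely many
on the closed fiber of $X$. Hence they generate a reduction of $I_\p$,
and together with a general element of $I'$ they generate a reduction
of $I$. Write $I=(y_1,\ldots,y_\mu)$. By Lemma~\ref{generic},
\[
f\in\Bigl(\sum s'_jx_j,\ \sum s_jy_j,\ t_3a_2-a_3,\ \ldots,\
t_da_2-a_d\Bigr)R(t,s,s').
\]
Localize at $\p$. Again by Lemma~\ref{generic}, the last $d-1$ of
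these elements generate an ideal of $R_\p(t,s,s')$ that contains
$\core(I_\p)$, and hence contains $I'$. The first generator can
therefore be omitted. Proposition~\ref{primary}({\it b}), applied to
$R_\p$, now gives $f\in\omega_{d-1}(I_\p)$. Thus
$fg\in\omega_d(I_\p)$.

It remains to treat the vertical points. Choose any reduction
$(a_1,\ldots,a_d)$ of $I$ and return to the notation \eqref{AB}. Pick
$z\in R$ outside all minimal primes of $I$ with $zg\in\m I$. No
vertical point lies on $H$. Hence the elements $v_j=x_j/a$ generate
the unit ideal of $B$ and define an immersion of $\Spec B$ into
$\PP^{\nu-1}_A$, which is closed because $B$ is finite over $A$. With
$v_0=zg/a\in\m B$ we are in the situation of Lemma~\ref{derive}. Set
\[
a'=zg+\sum s_jx_j ,
\]
so that $a'=av$ in $B(s)$. Since $v$ is a unit, the sections
$a',b_2,\ldots,b_d$ have no common zero on the blowup of $IR(t,s)$,
that is, they generate a reduction. By Lemma~\ref{generic} we can
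write $f=ua'$ with $u\in A(s)$.

Let $\p\in\Min(I)$. The elements $f$ and $x_j$ belong to
$\omega_{d-1}(I_\p)=\core(I_\p)$. As in the proof of (1), they vanish
in the localization of $A(s)$ at $\p A(s)$. There the equation
$f=ua'$ becomes $uzg=0$, and $z$ is a unit. So $ug$ vanishes at all
minimal primes of $A(s)$ containing $a$, which means that
$ug\in N(s)$. On the other hand, in $A_a(s)$ one has $ug=(fg/a)/v$.
Lemma~\ref{derive} yields $fgB\subset aN$, and Lemma~\ref{conductor}
completes the proof.
\end{proof}

\begin{Proposition}\label{ample}
Let $R$ be as in Theorem~\ref{main2} and let $\fb$ be an ideal with
$\dim R/\fb=1$.
\begin{itemize}
\item[$(${\it a}$)$] If $\fb$ is generically a complete intersection,
then $\fb$ is amply generated.
\item[$(${\it b}$)$] In general there is an $\m$-primary ideal $\fa$
so that $\fa^n\fb$ is amply generated for all $n\gg0$.
\end{itemize}
\end{Proposition}
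\begin{proof}
In ({\it a}) one has $\core(\fb_\p)=\fb_\p$ for $\p\in\Min(\fb)$, and
we can take $I'=\fb$.

For ({\it b}), choose a non zerodivisor $x\in\m$ outside the minimal
primes of $\fb$. The blowup of $\fb$ is covered by finitely many
charts $T=R[\fb/b]$. Replacing $x$ by a power we may assume that
$bT:x=bT:x^\infty$ on each of them. Set $\fa=(x)+\fb$ and let $X$,
$L$, $M$ be as in Section~2. We claim that the invertible ideal sheaf
$ML^{-1}$ has zero set $H$. Over $\Spec T$ the scheme $X$ has the two
charts $T[x/b]$ and $T[w]$, where $w=b/x$. On the first one $ML^{-1}$
is the unit ideal, and on the second one it is generated by $w$. The
natural surjection $T/(bT:x)\to T[w]/(w)$ becomes an isomorphism upon
inverting $x$, and $x$ is a non zerodivisor on the source. So it is an
isomorphism. Hence the zero set of $ML^{-1}$ is the closure of its
part where $x\ne0$, which proves the claim.

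By Proposition~\ref{primary}({\it a}), $\core(\fb_\p)$ contains a
power of $\p R_\p$ for each $\p\in\Min(\fb)$. So there is $j$ with
$\fb_\p^{\,j+1}\subset\core(\fb_\p)$ for all these $\p$. For $n>j$ set
$I=\fa^n\fb$ and $I'=\fa^{n-j}\fb^{j+1}\subset I$. Then
$I'\cO_X=(ML^{-1})^jI\cO_X$ agrees with $I\cO_X$ on $X\setminus H$.
The generators of $I'$ embed $X$, because $X$ is also the blowup
of~$I'$.
\end{proof}

Every nonzero ideal in a three-dimensional regular local ring is the
product of a principal ideal and an ideal $\fb$ with
$\dim R/\fb\le1$. So in such a ring, in residue characteristic zero,
the results of this section compute the core of {\it any} ideal once
it is multiplied by a high power of a suitable $\m$-primary ideal.

\section{Adjoints and symbolic powers}

We now make the two theorems explicit. Throughout this section
$\chr k=0$ and $d\ge2$. The first corollary extends the description of
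the core in \cite{HyS} to rings that need not be Cohen--Macaulay, even
on the punctured spectrum.

\begin{Corollary}
Let $R$ be an unmixed local ring with a dualizing complex, let $\fa$
be an $\m$-primary ideal, and let $X$ be its blowup. Then for $n\gg0$,
\[
\core(\fa^n)=H^0(X,\fa^{dn}\omega_X):_R\omega_R .
\]
\end{Corollary}
\begin{proof}
Take $\fb=R$ in Theorem~\ref{main1}. Then $X^\circ$ is the punctured
spectrum, and $W=\omega_R$ because $\omega_R$ has depth at least two.
\end{proof}

\begin{Corollary}\label{common}
Let $R$ be a local Gorenstein ring and let $I$ be an ideal of height
$g$ with $1\le g\le d-1$. Assume one of the following conditions:
\begin{itemize}
\item[$(${\it a}$)$] $I=\fa^n\fb$, where $\fa$ is $\m$-primary, $\fb$
is a complete intersection of height $g$ locally at every prime in
$V(\fb)\setminus\{\m\}$, and $n\gg0$;
\item[$(${\it b}$)$] $g=d-1$ and $I$ is amply generated.
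\end{itemize}
Then
\[
\core(I)=\omega_d(I):(I^{d-g})^{\sat}.
\]
If in addition $R$ is regular and essentially of finite type over a
field, and the blowup of $I$ has rational singularities, then
$\core(I)=\adj(I^d):(I^{d-g})^{\sat}$.
\end{Corollary}
\begin{proof}
Case ({\it b}) is Theorem~\ref{main2}. In case ({\it a}) one has
$\omega_X=M^{1-g}$ on $X^\circ$. Hence $W=(\fb^{d-g})^{\sat}$ and
$\omega_d(I)^{\sat}=(\fb^{d-g+1})^{\sat}$. In particular
$\omega_d(I):W\subset\fb^{\sat}$, and Theorem~\ref{main1} gives the
formula. Finally, $\adj(I^d)=H^0(X'',I^d\omega_{X''})$ for a
resolution of singularities $X''\to X$ (see \cite{L2}), and this ideal
equals $\omega_d(I)$ if $X$ has rational singularities.
\end{proof}

\begin{Corollary}\label{graded}
Let $R$ be the localization of $k[x_1,\ldots,x_d]$ at its homogeneous
maximal ideal. Let $Y\subsetneq\PP^{d-1}_k$ be a nonempty closed
subscheme of pure dimension $e$, with saturated ideal $\fb\subset R$.
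Let $\alpha$ be the initial degree of $(\fb^{e+1})^{\sat}$.
\begin{itemize}
\item[$(${\it a}$)$] If $Y$ is locally a complete intersection, then
for $\delta\gg0$,
\[
\core(\fb\cap\m^\delta)=\fb\cap\m^{d(\delta-1)+1-\alpha}.
\]
\item[$(${\it b}$)$] If $Y$ is any scheme of dimension $e=0$, then for
$\delta\gg0$,
\[
\core(\fb\cap\m^\delta)=\m^{d(\delta-1)+1-\alpha}\cap
\bigcap_{\p\in\Min(\fb)}\core(\fb_\p).
\]
\end{itemize}
\end{Corollary}
\begin{proof}
Let $\delta_0$ bound the degrees of the generators of $\fb$. For
$\delta>\delta_0$ we have
$I=\fb\cap\m^\delta=\m^{\delta-\delta_0}(\fb\cap\m^{\delta_0})$. The
blowup $X'$ of $\m$ is obtained, by localizing the base ring, from the
total space of a line bundle on $\PP^{d-1}_k$. The blowup $X$ of $I$ is
the blowup of $X'$ along the preimage $Y'$ of $Y$. So $X$ is obtained
in the same way from a line bundle on the blowup of $\PP^{d-1}_k$ along
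$Y$, and its closed fiber is the zero section. Consequently $X$ has
exactly one vertical point. It corresponds to the $\m$-adic order
valuation, and there $\omega_X=(\m\cO_X)^{1-d}$ and
$I\cO_X=\m^\delta\cO_X$. It follows that
\[
\omega_d(I)=\omega_d(I)^{\sat}\cap\m^{d\delta-d+1}.
\]

Corollary~\ref{common} applies to $I$ for $\delta\gg0$. This is clear
in case ({\it a}). In case ({\it b}) choose $j\ge1$ with
$\fb_\p^{\,j}\subset\core(\fb_\p)$ for all $\p\in\Min(\fb)$, and set
$I'=\fb^j\cap\m^\delta$. For large $\delta$ the scheme
$X\setminus H=X'\setminus Y'$ is also an open subscheme of the blowup
of $I'$, and on it $I'$ and $I$ generate the same ideal sheaf. Thus
$I$ is amply generated.

Since $d-g=e+1$, we obtain
$\core(I)=\fc\cap\m^{d\delta-d+1-\alpha}$, where
$\fc=\omega_d(I)^{\sat}:(\fb^{e+1})^{\sat}$. In case ({\it a}),
$\fc=(\fb^{e+2})^{\sat}:(\fb^{e+1})^{\sat}=\fb$. In case ({\it b}),
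$\fc$ is a saturated ideal with $V(\fc)\subset V(\fb)$, and for
$\p\in\Min(\fb)$ Proposition~\ref{primary} gives
$\fc_\p=\omega_d(\fb_\p):\fb_\p=\omega_{d-1}(\fb_\p)=\core(\fb_\p)$.
\end{proof}

When $Y$ is a linear space, $\fb\cap\m^\delta$ is a lex-segment ideal
in suitable coordinates. Cores of such ideals are studied in
\cite{FMPU}.

\section{Examples and a question}

Let $k$ be a field of characteristic zero. In the first example the
residual assumption fails, but \eqref{colon} holds.

\begin{Example}
Let $\fb=(x,y)\cap(z,w)$ be the ideal of two skew lines in $\PP^3_k$,
and let $I=\fb\cap\m^\delta$ with $\delta\gg0$. A geometric link of
$I$ is also a link of $\fb$, so it defines a two-dimensional ring that
is not Cohen--Macaulay. Hence $I$ is not weakly $2$-residually $S_2$.
Here $(\fb^2)^{\sat}=(x,y)^2\cap(z,w)^2$ has initial degree four.
Theorem~\ref{main1} and Corollary~\ref{graded} give
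\[
\core(I)=J^{r+1}:I^r=\fb\cap\m^{4\delta-7}.
\]
\end{Example}

In the second example $G_\ell$ fails, and \eqref{colon} fails with it.

\begin{Example}
Let $R=k[x,y,z]_{(x,y,z)}$, $\p=(x,y)$, and $I=\p^j\cap\m^\delta$ with
$j\ge2$ and $\delta\gg0$. Since $\core(\p^jR_\p)=\p^{2j-1}R_\p$ by
\cite[3.2]{CPU2}, Corollary~\ref{graded} gives
\[
\core(I)=\p^{2j-1}\cap\m^{3\delta-2-j}.
\]
For $j=2$, a reduction $J$ generated by three general forms of degree
$\delta$ satisfies $J_\p=I_\p$. Thus $J^{r+1}:I^r$ localizes to
$\p^2R_\p$ for every $r$, whereas $\core(I)$ localizes to $\p^3R_\p$.
\end{Example}

The last example shows that Theorem~\ref{main1} is false for $n=1$,
even if $\fb=R$ and $R$ is a complete domain.

\begin{Example}
In $k[[s,b]]$ set $a=s^2$ and $P=k[[a,b]]$. Let $U$ be the $P$-ideal
$(a^3,b^3,a^2b^2)$ and consider the subring $R=P\oplus Us$. Let
$J=(a,b)R$, $y=a^2b^2s$, and $I=(J,y)$. Then $y\notin J$, because
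$a^2b^2\notin(a,b)U$. However $ay=b^2(a^3s)$, $by=a^2(b^3s)$ and
$y^2=a^5b^4$ all belong to $J^2$. So $J$ is a minimal reduction of $I$
with $r_J(I)=1$, and $J^2:I$ contains $y$, which is not in $\core(I)$.
\end{Example}

The inclusion in Theorem~\ref{main2}(1) needs no positivity, whereas
our proof of the reverse inclusion uses it to produce special
reductions. This leaves the following problem.

\begin{Question}
For which one-dimensional ideals $I$ in a local Gorenstein ring of
residue characteristic zero does one have
$\core(I)=\omega_d(I):I^{\sat}$?
\end{Question}

\end{document}
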